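\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2cm]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{construction}[theorem]{Construction}
\newcommand{\T}{\mathcal{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\ok}{\mathsf{ok}}
\newcommand{\sat}{\mathsf{sat}}
\newcommand{\yes}{\mathsf{yes}}
\newcommand{\no}{\mathsf{no}}

\title{On the hardness of finding normal spheres in bounded pathwidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Many algorithms in $3$-dimensional topology spend most of their time searching for a non-trivial normal sphere or disc. Burton and He proved that an abstract version of this search is $\NP$-complete, where the equations need not come from a triangulation and the objective need not be the Euler characteristic.

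We show that the concrete problem is $\NP$-complete even for orientable one-vertex ideal triangulations whose dual graphs have pathwidth at most an absolute constant. Finding a non-trivial normal sphere is also $\NP$-hard for bounded-pathwidth triangulations of compact orientable $3$-manifolds with boundary. So, unless $\mathrm{P}=\NP$, these problems are not fixed-parameter tractable in the treewidth, nor even solvable in polynomial time for each fixed treewidth.
\end{abstract}

\section{Introduction}

Normal surface theory, which goes back to Haken \cite{Haken}, underlies the standard algorithms for recognising the unknot and the $3$-sphere. Since the work of Jaco and Rubinstein \cite{JR}, these algorithms have been organised around one step: find a non-trivial normal sphere or disc, and crush it. In the unknot recognition algorithm of Burton and Ozlen \cite{BO}, this search is the only part that takes exponential time. It is carried out by looking for a normal surface of positive Euler characteristic in which a chosen triangle coordinate vanishes.

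Burton and He \cite{BH} proved that an abstraction of this optimisation problem is $\NP$-complete. Their reduction uses matching equations that no triangulation produces, and a linear objective with no topological meaning. They suggested that a fast algorithm might exploit one of these two differences, and left the concrete problem open.

There is a third kind of structure that an algorithm could exploit. Many hard problems on triangulations become easy when the dual graph has bounded treewidth. Examples include detecting taut angle structures \cite{BS}, computing Turaev--Viro invariants \cite{BD}, and finding surfaces as subcomplexes \cite{BBNV}. Burton and Downey \cite{BD} showed that the same holds for every problem expressible in monadic second-order logic. Normal coordinates can be exponentially large, so their theorem does not directly apply to normal surfaces.

We show that hardness survives all three restrictions at once.
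\begin{itemize}
\item The concrete optimisation problem of \cite{BO,BH} is $\NP$-complete for orientable one-vertex triangulations of bounded pathwidth. So is the problem of deciding whether such a triangulation contains a non-trivial normal sphere (Theorem \ref{thm:main}).
\item The latter problem is also $\NP$-hard for bounded-pathwidth triangulations of compact orientable $3$-manifolds with boundary (Corollary \ref{cor:manifold}).
\end{itemize}
Every concrete instance is an abstract instance, so the first result strengthens \cite[Theorem 8]{BH}. Our one-vertex triangulations are ideal: the vertex link has high genus, as the definitions in \cite{BH} allow. We do not settle the bounded-width problem for closed $3$-manifolds.

The idea is that a narrow cross-section of a triangulation can be crossed by exponentially many sheets of a normal surface, and the position of a vertex among these sheets stores many bits. In section \ref{sec:pegs}, we show how a surface of genus zero can compute with such positions. In section \ref{sec:gadget}, we use them as stacks, and pass a truth assignment back and forth between stacks while checking one clause at a time. In section \ref{sec:spheres}, we glue two copies of the resulting gadget together to complete the reduction.

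Several ingredients are borrowed. Layering and the Fibonacci growth of weights on a torus are standard; see \cite{JR}. The gluing of the two gadgets is modelled on Bing's house with two rooms \cite{Bing}. We also use the triangular pillow of \cite{BH} and the one-edge triangulations of Frigerio, Martelli and Petronio \cite{FMP}.

\section{Preliminaries}\label{sec:prelims}

As in \cite{BH}, a \textbf{triangulation} is a collection of tetrahedra with faces glued in pairs, with no edge identified with itself in reverse. Vertex links may be arbitrary surfaces. It is \textbf{orientable} if the tetrahedra can be oriented so that all gluings reverse orientation; such gluings never reverse an edge. The \textbf{dual graph} has a node for each tetrahedron and an arc for each gluing. If its nodes can be ordered so that at most $k$ arcs cross each gap in the order, then its pathwidth and treewidth are at most $k$.

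A \textbf{normal surface} meets each tetrahedron in disjoint elementary triangles and quadrilaterals. It is \textbf{non-trivial} if it is not a union of vertex links. The \textbf{weight} $w(e)$ of an edge $e$ is the number of times that the surface crosses $e$, and the weights determine the surface. In a face $ABC$, the number of arcs cutting off $A$ is the \textbf{corner count}
\[
\tfrac12\big(w(AB)+w(AC)-w(BC)\big).
\]
In particular, $w(BC)=0$ implies $w(AB)=w(AC)$.

We study the following problems. The second is \cite[Problem 2]{BH}.

\begin{problem}[\textsc{Normal sphere}]\label{p:sphere}\hspace{1em}\\
\texttt{INSTANCE:} A triangulation $\T$.\\
\texttt{QUESTION:} Does $\T$ contain a non-trivial normal sphere?
\end{problem}

\begin{problem}[\textsc{Normal constraint optimisation}]\label{p:opt}\hspace{1em}\\
\texttt{INSTANCE:} A one-vertex triangulation $\T$, and a triangle coordinate $t$.\\
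\texttt{QUESTION:} Does $\T$ contain a normal surface, possibly disconnected, with $\chi>0$ and $t=0$?
\end{problem}

We build triangulations by \textbf{layering}. Start with a triangulated surface, and apply a sequence of moves of three kinds:
\begin{itemize}
\item a \textbf{split} divides a triangle into three around a new vertex;
\item a \textbf{merge} is the reverse of a split; and
\item a \textbf{flip} exchanges the two diagonals of a quadrilateral.
\end{itemize}
We call the successive triangulations of the surface \textbf{levels}. Each move gives a tetrahedron, whose lower faces are the triangles removed and whose upper faces are the triangles added. We glue faces that represent the same triangle.

A normal surface meets each level in a normal curve, possibly disconnected. Most elementary discs meet the lower faces of their tetrahedron in a single path, and change this curve only by an isotopy. There are three exceptions:
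\begin{itemize}
\item a \textbf{source} is a triangle at the new vertex of a split, and creates a closed curve;
\item a \textbf{cap} is a triangle at the vertex removed by a merge, and fills in a closed curve; and
\item a \textbf{saddle} is a quadrilateral missing both diagonals of a flip, and attaches a band along two arcs, which we call its \textbf{feet}.
\end{itemize}
A flip is \textbf{plain} if its tetrahedron contains no saddles. Inspecting the elementary disc types gives the following standard rule.

\begin{observation}\label{obs:flip}
Consider the flip from $AC$ to $BD$ in a quadrilateral $ABCD$, with given normal arcs in the lower faces. Put $\sigma=w(AB)+w(CD)$ and $\sigma'=w(AD)+w(BC)$.
\begin{enumerate}
\item There is exactly one plain way to fill the tetrahedron, and it gives $w(BD)=\max(\sigma,\sigma')-w(AC)$.
\item There is a filling with $k\geq1$ saddles if and only if $\sigma=\sigma'$ and the lower corner counts at $B$ and $D$ are both at least $k$. It makes $w(BD)$ smaller by $2k$. Its feet are the outermost $k$ arcs at each of the corners $B$ and $D$.
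\end{enumerate}
\end{observation}

We will declare certain edges to be \textbf{blocked}, and at first consider only surfaces that miss them. Lemma \ref{lem:block} removes this device.

\section{Computing with normal surfaces}\label{sec:pegs}

Fix a compact oriented surface $\Sigma$ with marked points, all on $\partial\Sigma$. Fix also an embedded arc $\alpha$ whose ends lie on two boundary edges $z$ and $z'$. A \textbf{base edge} is an arc $e$ between marked points. Write $|e|$ for the least number of times that an arc homotopic to $\alpha$, with ends staying on $z$ and $z'$, meets $e$. In any triangulation by base edges, the normal representative of $\alpha$ has weights $|e|$.

A \textbf{layout} is obtained from such a triangulation by thickening some base edges into rows of bigons. The bigons on $e$ lie between parallel \textbf{copies} of $e$. Each contains one new vertex, called a \textbf{peg}, which is joined to both ends of $e$.

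A \textbf{state} gives each peg $p$ on $e=RV$ two integers: a \textbf{position} $0\leq x_p\leq|e|$, measured from $R$, and a number $c_p\geq0$. Measured from $V$, the position is $|e|-x_p$. The state describes the normal curve in which every copy of every base edge $e$ has weight $|e|$, and
\[
w(pR)=x_p+c_p,\qquad w(pV)=|e|-x_p+c_p .
\]
This curve consists of $\alpha$, with $x_p$ of its strands passing between $R$ and $p$, together with $c_p$ \textbf{circles} around each peg $p$.

\begin{construction}[Operations]\label{c:ops}
Let $e=RV$ be a base edge, where either end may be called $R$. To \textbf{open} a side of the bigon of $p$ is to flip that side. This produces an edge $pO$, where $RVO$ was the triangle beyond it. We never open a boundary edge. Each operation below is a sequence of moves, together with a rule for changing the state.
\begin{enumerate}
\item \textbf{Retriangulate.} Flip an interior base edge that carries no pegs.
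\item \textbf{Create.} Split a triangle $RVO$ adjacent to a copy of $e$, using a new vertex $p$. Declare $pR$ blocked, and flip $pO$. This inserts a peg with $x_p=c_p=0$ at any chosen place in the row.
\item \textbf{Delete.} Open one side of the bigon of $p$, and then merge at $p$.
\item \textbf{Transfer.} Suppose that the bigon of $p$ is adjacent to a base triangle $RVO$, and that $2x_p\leq|RV|+|RO|-|VO|$. Open that side, and flip $pV$. Now $p$ is the peg on $RO$ nearest to this triangle, with $x_p$ and $c_p$ unchanged.
\item \textbf{Advance.} Let $r,q,s$ be consecutive pegs on $e$. Open both sides of the bigon of $q$, flip $qR$ to $rs$ and back, and then flip $qr$ and $qs$. This restores the layout. Increase both $x_q$ and $c_q$ by any integer $k$ with
\[
0\leq k\leq\max\big(0,\ \min(x_r,x_s)-x_q\big).
\]
\end{enumerate}
\end{construction}

A \textbf{program} is a sequence of operations starting from a layout with no pegs. A \textbf{run} is a choice of $k$ for each advance. We require the inequality for each transfer to hold in every run.

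Consider the tetrahedra layered by a program. A normal surface that misses the blocked edges has no sources, since a source at $p$ would cross $pR$.

\begin{lemma}\label{lem:runs}
\hspace{1em}
\begin{enumerate}
\item[(a)] Every run is realised by a normal surface that misses the blocked edges. Its number of saddles minus its number of caps is the final number of circles. The same holds if every $|e|$ is doubled, for any choices that respect the rules of Construction \ref{c:ops}.
\item[(b)] Let $F$ be a normal surface that misses the blocked edges and has initial curve $\alpha$. Suppose that $F$ has one more saddle than caps, and that the only closed component of its final curve is a circle around a peg. Then $F$ realises a run.
\end{enumerate}
\end{lemma}

\begin{proof}
We first derive two rules for the surface in (b). Its successive curves sweep out a surface $\widehat F\subset\Sigma\times[0,1]$, with a band for each saddle and a disc for each cap. There are no sources, so the part of $\widehat F$ below any level is connected. Since $\widehat F$ has two boundary components and Euler characteristic $0$, it is an annulus.
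\begin{itemize}
\item[(R1)] \emph{In a flip whose new edge has distinct ends, no saddle has a foot on a circle around a peg.} The other foot is at a different vertex, so it is not on the same circle. The band would therefore join two boundary components of a connected surface, and $\widehat F$ would not be planar.
\item[(R2)] \emph{At every level, every copy of a base edge $e$ has weight at least $|e|$.} Ignoring the pegs, fill the final circle to turn $\widehat F$ into a disc. Each level curve has exactly one arc component, and this disc gives a homotopy from it to $\alpha$. So a flip that produces a copy of $e$, with plain weight $|e|$, must be plain.
\end{itemize}

We now follow each operation, starting from the curve of a state and using Observation \ref{obs:flip}. In each case we exhibit the fillings needed for (a), and check that (R1) and (R2) exclude all others. Put $N=|e|$. Note that the corner count at $p$ in either triangle of its bigon is $c_p$. These arcs all lie on circles, so every opening is plain by (R1).

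\emph{Retriangulate.} The plain filling gives the new edge $e'$ weight $|e'|$, so (R2) applies.

\emph{Create.} Blocking forces $w(pV)=N$ and $w(pO)=w(RO)$. The plain flip of $pO$ then has weight $N$, so (R2) applies.

\emph{Delete.} The merge has the same six edge weights as the opening, so it has a unique filling. This filling has $c_p$ caps.

\emph{Transfer.} The assumed inequality gives $w(pO)=|RO|-x_p+c_p$ after the opening. The plain flip of $pV$ then has weight $|RO|$, so (R2) applies.

\emph{Advance.} The openings give
\[
w(qr)=|x_q-x_r|+c_q+c_r,\qquad w(qs)=|x_q-x_s|+c_q+c_s .
\]
The corner count at $r$ in $Rqr$ is $c_r+\max(0,x_r-x_q)$, and the innermost $c_r$ of these arcs lie on circles. The same holds for $s$. By symmetry, assume that $x_r\leq x_s$.

Suppose first that $x_q\leq x_r$. The two sums for the flip of $qR$ are equal, so this flip can have $k$ saddles for any $0\leq k\leq x_r-x_q$. Rule (R1) excludes larger $k$. Afterwards the corner count at $q$ in $qrs$ is $c_q+k$, and these arcs all lie on circles. So the flip back is plain by (R1), and gives $w(qR)=x_q+c_q+2k$. We now have exactly the weights obtained by opening the state $(x_q+k,\,c_q+k)$. The last two flips thus have plain weight $N$, and (R2) applies.

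Suppose instead that $x_q>x_r$. The flip of $qR$ is plain by (R1). If the flip back had $k'>0$ saddles, it would reduce $w(qR)$ by $2k'$. Flipping $qr$ would then give a copy of $e$ of weight at most
\[
\max\big(N-2k',\ N-2(x_q-x_r)\big)<N,
\]
contrary to (R2). So the flip back is plain, as are the last two flips, and the state is unchanged.

In these fillings each saddle adds one circle and each cap removes one. The constructions are unaffected by doubling every $|e|$.
\end{proof}

From now on we orient each occupied base edge, and call the position of a peg from the start its \textbf{value}. We can create pegs of value $0$ or $|e|$. The following combinations of operations will be useful.
\begin{itemize}
\item To \textbf{raise} $q$ towards a neighbour $r$, create a temporary peg of value $|e|$ on the other side of $q$, advance $q$, and delete the temporary peg. Then $q$ can take exactly the values from $x_q$ to $\max(x_q,x_r)$. \textbf{Lowering} is the same with the orientation reversed.
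\item To take the \textbf{maximum} of two neighbours, raise one towards the other and delete the other.
\item To take the \textbf{minimum} of two neighbours, create a peg of value $0$ between them, advance it, and delete both neighbours.
\item To \textbf{duplicate} $r$, create a peg of value $0$ next to it and raise this peg towards $r$.
\end{itemize}
The last three never return more than their nominal value, and can always return exactly that value.

Call a base triangle \textbf{tight} if $|e|=|e'|+|e''|$ for its sides $e,e',e''$. Positions on $e'$ and $e''$ then correspond to two intervals of positions on $e$. A peg can always be transferred from a short side to the long side, and it can be transferred to a short side whenever it lies in the corresponding interval.

\section{The formula gadget}\label{sec:gadget}

Fix a $3$-SAT formula $\varphi$ with variables $\xi_1,\ldots,\xi_n$ and $m$ clauses, where no variable occurs twice in a clause. We first describe $\Sigma$, then a program that checks $\varphi$, and finally a triangulation built from this program.

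Define vectors $v_0=(1,0)$, $v_1=(1,1)$ and $v_{j+2}=v_j+v_{j+1}$. Their slopes converge to $\theta=(\sqrt5-1)/2$, from below for even $j$ and from above for odd $j$. Let $N_k$ and $d_k$ be the first coordinates of $v_{2k}$ and $v_{2k-1}$. Then
\begin{equation}\label{eq:fib}
N_0=1,\qquad N_k=N_{k-1}+d_k,\qquad d_k\geq N_{k-1}.
\end{equation}

\begin{construction}[Base surface]\label{c:base}
A \textbf{tower} is the torus $\mathbb{R}^2/\mathbb{Z}^2$, slit along the segment from the origin to $(\varepsilon,\theta\varepsilon)$. Here $\varepsilon$ is small enough that the slit misses the interiors of the segments $v_0,\ldots,v_{2n}$. The slit has a lower and an upper \textbf{lip}, and we call the origin the top end of each lip.

Take four towers $T_i$ and nine squares $Q_i$, $C_i$, and chain them in the order
\[
Q_1,\,T_1,\,Q_2,\,T_2,\,Q_3,\,T_3,\,Q_4,\,T_4,\,C_0,\,C_1,\,C_2,\,C_3,\,C_4 .
\]
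Glue the right side of each piece to the left side of the next, matching top ends. For a tower, the lower lip counts as its left side and the upper lip as its right side. Finally, for $i=1,\ldots,4$, glue the top side of $Q_i$ to the top side of $C_i$ by a half-turn, and call this edge $g_i$.

The result is an orientable surface $\Sigma$, whose marked points are the corners of the squares. These all lie on $\partial\Sigma$: the bottom sides are unglued, and walking around a top corner eventually reaches the left side of $Q_1$ or the top side of $C_0$.

Let $z$ be the left side of $Q_1$, let $z'$ be the right side of $C_4$, and let $f_i$ be the left side of $C_i$. The arc $\alpha$ crosses each square horizontally, and follows the line $x=\varepsilon/2$ through each tower.

Let $\tau$ be the triangulation formed by the sides and one diagonal of each square, together with the following edges in each tower: the segments $(1,0)$, $(0,1)$ and $(1,1)$, and the segments from the tip of the slit to the points $(1,0)$ and $(1,1)$. Then $\alpha$ crosses each edge of $\tau$ at most once. Declare the edges of $\tau$ that miss $\alpha$ to be blocked. They form a connected graph containing every marked point.
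\end{construction}

The edges of $\tau$ crossed by $\alpha$ form a chain, which we call the \textbf{track}. Orient each from the top side of $\alpha$ to the bottom. Pegs on the track have value $0$ or $1$, and can be transferred along it without changing their values or their order.

In a tower, let $e_k$ be the segment $v_{2k}$, oriented away from the origin. Thus $e_0$ is on the track. For $1\leq k\leq n$ we use three triangles.
\begin{itemize}
\item The \textbf{near triangle} has vertices $0$, $v_{2k-2}$ and $v_{2k}$.
\item The \textbf{far triangle} has vertices $0$, $v_{2k-1}$ and $v_{2k}$. The straight triangle contains the slit, so we reroute its side from $0$ to $v_{2k-1}$ to pass just below the slit.
\item The \textbf{conflict triangle} of $T_i$ has sides $f_i$, $e_k$ and $y$. The arc $y$ follows $f_i$ upwards inside $C_i$, turns around the top corner across $g_i$ and the lower lip of $T_i$, and then follows $e_k$. It lies on the same side of $e_k$ as the far triangle.
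\end{itemize}

The sides of the first two triangles can be drawn with increasing $x$-coordinate. Each such side crosses $\alpha$ in only one direction, and so crosses it minimally. Hence $|e_k|=N_k$, and both triangles are tight. They lie on opposite sides of $e_{k-1}$, and on opposite sides of $e_k$. A peg of value $a$ on $e_{k-1}$ reaches $e_k$ with value $a$ through the near triangle, and with value $a+d_k$ through the far triangle.

The arc $y$ crosses $\alpha$ once in $C_i$ and then $N_k$ times in $T_i$. Consecutive crossings in $T_i$ have the same direction, so they bound no bigon. The first two crossings bound no bigon either, since the closed curve that they determine meets $g_i$ exactly once. So $|y|=1+N_k$, and the conflict triangle is also tight. It does not cross $f_0$, $z'$, $e_{k-1}$, or the edges $e_j$ of other towers.

Any two triangulations of a marked surface are related by flips \cite{Hatcher}. Applying this to $\Sigma$ cut along the occupied edges, we can retriangulate to bring in any triangle that does not cross them. We do this without further comment.

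\begin{construction}[Stack operations]\label{c:stack}
Between stack operations, each tower holds one peg. The tower has \textbf{height} $k$ if this peg is on $e_k$. While we operate on $T_i$, all pegs outside the towers are parked on $f_0$ or $z'$.

\textbf{Query at $e_k$.} Orient $y$ away from the bottom of $f_i$. Create two pegs at the top end of $f_i$ and transfer them to $y$, where both have value $1$. Between them create a peg $r$ of value $0$, and raise it towards a temporary peg of value $|y|$, so that $r$ can take any value. Lower one of the two pegs towards $r$, raise the other towards $r$, and delete $r$. Transfer the lowered peg to $f_i$ and the raised peg to $e_k$. Call their values there $\kappa\in\{0,1\}$ and $X$.

If $\kappa=1$, then $r$ had value $0$, and so $X=0$. Both $(\kappa,X)=(1,0)$ and $(\kappa,X)=(0,N_k)$ can occur.

\textbf{Push from height $k-1$ to $k$.} Let the peg of the tower have value $a$. Query at $e_k$. Duplicate the peg on $e_{k-1}$, and transfer one copy through each of the near and far triangles. The row on $e_k$ now has nominal values $a,\,X,\,a+d_k$. Take the minimum of the last two, and then the maximum with the first. The result is at most
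\begin{equation}\label{eq:push}
a+(1-\kappa)d_k ,
\end{equation}
and equality can occur for either choice of $\kappa$.

\textbf{Pop from height $k$ to $k-1$.} Let the peg of the tower have value $b$. Duplicate it, query at $e_k$, and take the maximum of the two pegs on the far side. The row now has nominal values $b$ on the near side and $\max(b,X)$ on the far side.

Create a peg of value $N_{k-1}$ on $e_{k-1}$, transfer it through the near triangle, take its minimum with the near peg, and transfer the result back. Create a peg of value $0$ on $e_{k-1}$, transfer it through the far triangle, raise it towards the far peg, delete the far peg, and transfer it back. The two return transfers are legal in every run, since the values are at most $N_{k-1}$ and at least $d_k$ respectively. Finally, take the minimum of the two pegs on $e_{k-1}$. The result is at most
\begin{equation}\label{eq:pop}
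\max(0,\ b-\kappa d_k).
\end{equation}
For either choice of $\kappa$, it can equal $b-\kappa d_k$ whenever this lies in $[0,N_{k-1}]$.
\end{construction}

Each push or pop thus \textbf{emits} a bit $\kappa$, held by a peg on the track. By choosing which pegs to park on $f_0$ and which on $z'$, we can insert this bit anywhere in the row of pegs outside the towers.

A \textbf{cycle} of a tower consists of $n$ pushes from height $0$, followed by $n$ pops. Let $\kappa_k$ and $\kappa'_k$ be the bits emitted when pushing to height $k$ and popping from height $k$.

\begin{lemma}\label{lem:cycle}
Suppose that a cycle starts with value $a_0$ and ends with value $b_0$.
\begin{enumerate}
\item[(a)] If $\kappa_k+\kappa'_k=1$ for all $k$, then $b_0\leq a_0$. Equality can occur for any such bits.
\item[(b)] If $\kappa_k+\kappa'_k=2$ for some $k$, and $\kappa_j+\kappa'_j=1$ for all $j>k$, then $b_0=0$.
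\end{enumerate}
\end{lemma}

\begin{proof}
Put $A_k=a_0+\sum_{j\leq k}(1-\kappa_j)d_j$, so that $A_k\leq N_k$. Let $b_k$ be the value at height $k$ on the way down. By \eqref{eq:push}, $b_n\leq A_n$. If $b_j\leq A_j$ and $\kappa_j+\kappa'_j=1$, then \eqref{eq:pop} gives $b_{j-1}\leq A_{j-1}$. Equality can occur throughout, which proves (a).

In (b), we get $b_k\leq A_k=A_{k-1}\leq d_k$ from \eqref{eq:fib}. So $b_{k-1}=0$, and later pops cannot increase this.
\end{proof}

We now give the program. On bits, minimum and maximum are written $\wedge$ and $\vee$.

\begin{construction}[Program for $\varphi$]\label{c:prog}
Start from $\tau$, and flip every interior edge and flip it back. Create a peg of value $1$ on $e_0$ in each tower, and a peg $\ok$ of value $1$ on $z'$. Let $P_j$ be the pair $(T_1,T_2)$ for even $j$, and $(T_3,T_4)$ for odd $j$.

Perform rounds $j=0,\ldots,m+1$, each with $n$ steps. The steps are labelled $\xi_1,\ldots,\xi_n$ in even rounds, and in the reverse order in odd rounds. In each step of round $j$:
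\begin{itemize}
\item if $j\leq m$, push the two towers of $P_j$, emitting bits $\kappa$ and $\lambda$;
\item if $j\geq1$, pop the two towers of $P_{j-1}$, emitting bits $\kappa'$ and $\lambda'$; and
\item compute $\yes=\kappa\wedge\lambda'$ and $\no=\lambda\wedge\kappa'$, omitting any missing bits, and replace $\ok$ by $\ok\wedge(\yes\vee\no)$.
\end{itemize}

Rounds $j=1,\ldots,m$ also use a peg $\sat$, created with value $0$ just to the left of $\ok$. If clause $j$ contains the current variable positively, replace $\sat$ by $\sat\vee\yes$; if negatively, by $\sat\vee\no$. At the end of the round, replace both pegs by $\ok\wedge\sat$.

No pegs need to pass each other. The four stack operations of a step can be done in any order, so we first compute whichever of $\yes,\no$ the clause needs, between $\sat$ and $\ok$. We duplicate it, absorb the left copy into $\sat$, and then compute the other.

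After the last round, return to $\tau$. Transfer the four tower pegs along the track to $z'$, and take their minimum with $\ok$. Write $z'=RV$, with $R$ at the top. Create a peg $p$ of value $0$ next to the boundary copy of $z'$, raise it towards $\ok$, and delete $\ok$. The value of $p$ is the \textbf{output}.
\end{construction}

\begin{lemma}\label{lem:prog}
Some run has output $1$ if and only if $\varphi$ is satisfiable. The program can be constructed in polynomial time, has $O(nm)$ moves, and has boundedly many triangles at each level.
\end{lemma}

\begin{proof}
Given a satisfying assignment, choose $\kappa=\lambda'=\xi$ and $\lambda=\kappa'=1-\xi$ in each step labelled $\xi$. Each height is popped in a step with the same label as the step that pushed it. By Lemma \ref{lem:cycle}(a), every cycle can start and end with value $1$. So the output can be $1$.

Conversely, suppose that the output is $1$. Computed values never exceed nominal ones. So $\yes\vee\no=1$ in every step, each clause check succeeds, and all towers finish with value $1$.

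Consider a cycle of a pair that ends with value $1$ in both towers. At each height $k$, we have $\kappa_k+\lambda_k\geq1$ and $\kappa'_k+\lambda'_k\geq1$. Suppose that $\kappa_k+\kappa'_k$ and $\lambda_k+\lambda'_k$ are not both $1$ for some $k$, and take the largest such $k$. These sums total at least $2$, so one of them equals $2$. This contradicts Lemma \ref{lem:cycle}(b). Hence all these sums are $1$, which forces
\[
\lambda'_k=\kappa_k,\qquad \lambda_k=\kappa'_k=1-\kappa_k .
\]
By Lemma \ref{lem:cycle}(a), both towers also began this cycle with value $1$. Working backwards, the same conclusion holds for every cycle.

In rounds $1,\ldots,m$, the condition $\yes\vee\no=1$ now says that the bit $\kappa$ agrees with the bit $\kappa$ for the same variable in the previous round. These bits therefore define a single assignment. In each step $\yes$ is the value of the current variable and $\no$ is its negation, so this assignment satisfies every clause.

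For the size, note that the matrix $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ sends $v_j$ to $v_{j+2}$ and preserves the direction of the slit. After shrinking the slit back, it gives a homeomorphism $h_i$ of $\Sigma$, supported in $T_i$, that carries the three triangles for $k$ to those for $k+1$. When the towers have heights $k_1,\ldots,k_4$, we use the triangulation $h_1^{k_1}\cdots h_4^{k_4}(\tau)$ between stack operations. There are boundedly many pegs at any time. So each stack operation is the image, under such a homeomorphism, of one of finitely many fixed sequences of moves.
\end{proof}

\begin{construction}[Formula gadget]\label{c:gadget}
Layer the moves of Construction \ref{c:prog}. The final level consists of $\tau$ together with the bigon of $p$. Glue this final copy of $\tau$ to the initial copy by the identity, and call the result $\G$.

Every interior edge of $\tau$ was flipped, so this glues upper faces of tetrahedra to lower faces, and $\G$ is an orientable triangulation. The gluing identifies the two sides of the bigon. So the boundary of $\G$ is a sphere made of two triangles $pRV$, glued along $pR$, $pV$ and $z'$.
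\end{construction}

Let $F$ be a normal surface in $\G$ that misses the blocked edges. Each boundary curve of $F$ surrounds one of the three corners $R$, $V$, $p$ of the boundary sphere. Let $a_R$, $a_V$, $a_p$ count these curves. We record three facts.

First, consecutive edges of the track lie in a triangle whose third side is blocked. So the initial curve consists of $w(z')=a_R+a_V$ parallel copies of $\alpha$.

Second, the edge $pV$ was created in a triangle with $z'$ and a blocked edge, and was never flipped. So $a_p+a_V=w(pV)=w(z')$, which gives
\begin{equation}\label{eq:ap}
a_p=a_R .
\end{equation}

Third,
\begin{equation}\label{eq:chi}
\chi(F)=w(z)+\#\text{caps}-\#\text{saddles}.
\end{equation}
Indeed, each face of $\G$ is added by exactly one move. So is each edge, except for the boundary edges of $\Sigma$ other than $z'$. These exceptional edges contribute $w(z)$ vertices to $F$. The cells added with an elementary disc $D$ contribute $1-\chi(D\cap\text{lower faces})$. This is $1$ for a cap, $-1$ for a saddle, and $0$ otherwise.

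\begin{lemma}\label{lem:gadget}
Consider normal surfaces in $\G$ that miss the blocked edges.
\begin{enumerate}
\item[(a)] If $\varphi$ is satisfiable, there is one with $a_R=a_V=a_p=1$ and $\chi=1$.
\item[(b)] If $\varphi$ is unsatisfiable, they all satisfy $\chi\leq a_V-a_R$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), take a run with output $1$. Double every $|e|$ and the amount of every advance, except that the last advance moves $p$ by only $1$. Lemma \ref{lem:runs}(a) gives a normal surface whose initial and final curves agree on $\tau$, and hence a normal surface in $\G$. The final state has $x_p=c_p=1$, so $pR$, $pV$ and $z'$ all have weight $2$. By \eqref{eq:chi}, $\chi=2-1=1$.

For (b), it suffices to treat a non-empty connected surface $F$. Counting boundary curves and using \eqref{eq:ap},
\[
\chi(F)\leq 2-a_V-2a_R .
\]
This is at most $a_V-a_R$ unless $(a_V,a_R)$ is $(0,0)$ or $(0,1)$.

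In the first case the initial curve is empty. There are no sources, so $F$ would be empty. In the second case we need only exclude $\chi(F)=0$. Here the initial curve is $\alpha$, and the final curve is the state $x_p=c_p=1$. If $\chi(F)=0$, then $F$ has one more saddle than caps by \eqref{eq:chi}. Lemma \ref{lem:runs}(b) then gives a run with output $1$, contradicting Lemma \ref{lem:prog}.
\end{proof}

\section{Detecting non-trivial normal spheres}\label{sec:spheres}

We first enforce blocking within the triangulation itself. Frigerio, Martelli and Petronio \cite{FMP} show that for each $g\geq2$ there is an orientable triangulation with $g$ tetrahedra, no boundary faces, one edge and one vertex, whose vertex link has genus $g$. Fix such a triangulation $\K$ with $g=4$.

\begin{lemma}\label{lem:block}
Let $e$ be an edge of an orientable triangulation $\T$ with no boundary faces. We can insert six tetrahedra into any face containing $e$, to get an orientable triangulation $\T'$ with no boundary faces such that:
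\begin{itemize}
\item the ends of $e$ and all new vertices are identified;
\item the normal surfaces missing $e$ in $\T'$ correspond to the normal surfaces missing $e$ in $\T$, with the same topology and the same weights on the old edges; and
\item every normal surface meeting $e$ in $\T'$ contains a once-punctured torus.
\end{itemize}
\end{lemma}

\begin{proof}
Let the face be $ABC$, with $e=AB$. Insert a triangular pillow: two tetrahedra $ABCO$, glued to each other along the three faces containing the new vertex $O$. The face $ABO$ has three distinct edges. Unglue this face and one face of a copy of $\K$, and reglue the four resulting faces crosswise, preserving orientability.

This splices each of the three distinct cycles of tetrahedra around $AB$, $AO$ and $BO$ into the cycle around the edge of $\K$. These four edges thus become a single edge $e$. Its ends are identified, since it forms all three sides of a face.

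If a surface misses $e$, then it misses $\K$ and the face $ABO$. It passes through the pillow in triangles at $C$, so it is just a surface in $\T$ with some arcs thickened. Conversely, every surface in $\T$ that misses $e$ extends in this way.

If a surface meets $e$, then all edges of the tetrahedra of $\K$ have the same positive weight. In these tetrahedra the surface consists of equally many triangles of each type. So it contains a copy of the vertex link of $\K$, with its vertices removed, cut along three arcs. Each cut lowers the genus by at most one, so positive genus remains.
\end{proof}

\begin{theorem}\label{thm:main}
There is a constant $k$ such that \textsc{normal sphere} (Problem \ref{p:sphere}) and \textsc{normal constraint optimisation} (Problem \ref{p:opt}) are both $\NP$-complete for orientable one-vertex triangulations with no boundary faces whose dual graphs have pathwidth at most $k$.
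\end{theorem}

\begin{proof}
Problem \ref{p:opt} is in $\NP$, since it is a special case of the abstract problem in \cite[Theorem 8]{BH}; the argument there is based on \cite{HLP}.

For the triangulations in question, a non-trivial normal sphere exists if and only if Problem \ref{p:opt} has a positive answer for some $t$. Indeed, a connected non-trivial surface must have a zero triangle coordinate. Conversely, a surface with $\chi>0$ and $t=0$ has a component that is a sphere or a one-sided projective plane. This component, or its double, is a normal sphere with $t=0$, and so is not the vertex link. Thus Problem \ref{p:sphere} is also in $\NP$.

For hardness, we reduce from $3$-SAT. Given $\varphi$, take two copies $\G_1$ and $\G_2$ of the formula gadget. Glue their boundary spheres by a map that matches $p$ with $p$, and matches $R$ in each copy with $V$ in the other. The result $\T_0$ is orientable and has no boundary faces. Apply Lemma \ref{lem:block} to each blocked edge, using a face of $\T_0$ that contains it, to obtain $\T$. Let $t$ be any triangle coordinate in one of the copies of $\K$.

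The blocked edges of $\T_0$ form a connected graph containing every vertex, since each peg is joined to a marked point when it is created. So $\T$ has one vertex.

Order the tetrahedra of $\G_1$ by time, followed by those of $\G_2$. A gluing that crosses a gap in this order involves a triangle of the current level, a triangle of the initial level, or a boundary face of a gadget. There are boundedly many of these by Lemma \ref{lem:prog}. Passing to $\T$ inserts at most $18$ tetrahedra into each face. So the dual graph of $\T$ has pathwidth bounded independently of $\varphi$. The construction takes polynomial time.
\begin{itemize}
\item Suppose that $\varphi$ is satisfiable. Two copies of the surface from Lemma \ref{lem:gadget}(a) match along their boundaries. They form a normal surface in $\T_0$ with $\chi=2$ that misses the blocked edges. By Lemma \ref{lem:block}, this gives a normal surface in $\T$ with $\chi=2$ and $t=0$. Both problems have positive answers.
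\item Suppose that $\varphi$ is unsatisfiable, and let $S$ be a connected normal surface in $\T$. If $S$ meets a blocked edge, then it contains a once-punctured torus, so $\chi(S)\leq0$. Otherwise we may view $S$ in $\T_0$. Let $a_R$ and $a_V$ count its boundary curves in $\G_1$. These numbers are exchanged in $\G_2$, so Lemma \ref{lem:gadget}(b) gives
\[
\chi(S)\leq(a_V-a_R)+(a_R-a_V)=0 .
\]
Both problems have negative answers.\qedhere
\end{itemize}
\end{proof}

These triangulations contain no properly embedded normal discs, so the same theorem holds for finding a non-trivial normal sphere \emph{or disc}. We can also remove the ideal vertex.

\begin{corollary}\label{cor:manifold}
There is a constant $k'$ such that \textsc{normal sphere} is $\NP$-hard for triangulations of compact orientable $3$-manifolds with boundary whose dual graphs have pathwidth at most $k'$.
\end{corollary}

\begin{proof}
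Take $\T$ from the proof of Theorem \ref{thm:main}. Replace each tetrahedron by a convex, slightly truncated tetrahedron, and label its twelve vertices by the four original corners. Triangulate it by coning from one vertex over a triangulation of the faces that miss that vertex. Glue the hexagons as in $\T$, layering boundedly many flips between them to make their triangulations agree. This gives a triangulation $\T^*$ of a compact orientable $3$-manifold, with all vertices on the boundary and with bounded pathwidth.

A normal surface in $\T$ gives a homeomorphic closed normal surface in $\T^*$. To see this, realise its elementary discs as planar sections. The added flips are plain, since a line cannot separate two crossing diagonals of a convex hexagon.

Conversely, a closed normal surface in $\T^*$ misses the edges of the truncation triangles. Within a hexagon, the weight of an edge then depends only on the labels of its ends. The same holds for edges from the cone point, since the three edges to any other truncation triangle have equal weights and one of them lies in a hexagon. Each truncated tetrahedron contains a tetrahedron with all four labels, namely the cone on the three-labelled triangle of the opposite hexagon. So these weights define a normal surface in $\T$, and the given surface is the one constructed from it above.

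Every normal sphere in either triangulation is non-trivial, since no vertex link is a sphere. So the two instances have the same answer.
\end{proof}

\section{Discussion}

Assuming $\mathrm{P}\neq\NP$, Theorem \ref{thm:main} rules out a running time of the form $f(k)\,N^{g(k)}$ for finding normal spheres in general triangulations with $N$ tetrahedra and treewidth $k$. In particular, this problem cannot be brought within the framework of \cite{BD}. The obstacle is visible in the proof: boundedly many weights, each with $O(n)$ digits, carry an entire truth assignment across each level. We have made no attempt to minimise the constant bound on the pathwidth.

The main remaining question is whether bounded-width hardness also holds for closed $3$-manifolds, or for a fixed manifold such as the $3$-sphere or a knot exterior. Our argument does not prove this. Each use of Lemma \ref{lem:block} adds genus to the vertex link, and it is precisely this genus that keeps spheres away from the blocked edges. A closed version would need another way to exclude the unwanted spheres. Our results also say nothing about the hardness of unknot recognition itself, since an algorithm for that problem is free to change the triangulation.

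\end{document}
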